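# The flip diameter of pseudo-triangulations is Θ(n log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been known since 2003–2004 that O(n log n) flips suffice to transform any pseudo-triangulation of n points into any other, and likewise for pointed pseudo-triangulations. The best known lower bound was the trivial Ω(n). We prove a matching Ω(n log n) lower bound. It holds for every point set of spread at most n^{1−ε}, and with high probability for random point sets. We also show that the bound O(n log c) for sets with c convex layers is tight. Finally, we show that O(n log n) flips suffice for edge-labelled pointed pseudo-triangulations. This is optimal and improves the O(n²) bound of Bose and Verdonschot.

## 1. Introduction

Throughout, P is a set of n ≥ 3 points in the plane with no three collinear. Logarithms are to base 2.

A *pseudo-triangle* is a simple polygon with exactly three convex angles. A *pseudo-triangulation* of P is a subdivision of conv P into pseudo-triangles with vertex set P. A vertex of a plane straight-line graph is *pointed* if it is incident to an angle greater than π. The graph is pointed if all its vertices are.

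A *flip* passes from one pseudo-triangulation to another by inserting, deleting or exchanging one edge [2, 11]. Let F(P) be the resulting flip graph, and let d be its distance function. Let F_pt(P) be the subgraph on the pointed pseudo-triangulations. All flips in F_pt(P) are exchanges.

Both graphs are skeleta of simple polytopes of dimension Θ(n) [11, 13]. For points in convex position, both polytopes are the associahedron, whose diameter is 2n − 10 for n > 12 [12, 15].

### Previous results

Aichholzer, Aurenhammer, Krasser and Brass [2] proved that diam F(P) = O(n log n). Bereg [4] proved the same for F_pt(P). Aichholzer, Aurenhammer, Huemer and Krasser [3] refined the first bound to O(n log c) for sets with c ≥ 2 convex layers.

The survey of Rote, Santos and Streinu [14] records that these bounds are not known to be tight, and that only the trivial lower bound Ω(n) is known. Ceballos and Pilaud [7] record the same gap. To our knowledge it has not been narrowed since.

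Bose and Verdonschot [6] studied the *edge-labelled* problem. Here the interior edges carry distinct labels, and an exchange passes the label of the old edge to the new one. For pointed pseudo-triangulations they proved an O(n²) upper bound. The lower bound was Ω(n log n), inherited from labelled triangulations of a convex polygon [5]. With insertions and deletions allowed, they obtained O(n log c + h log h), where h is the number of hull vertices.

### New results

Call P *ε-diffuse* if at least n/2 of its points are at distance at least n^{ε−1}·diam P from all other points of P.

Suppose the points have distinct x-coordinates and distinct y-coordinates. Insert them in order of increasing y. Join the first two, and join each later point to the convex hull of its predecessors by its two tangents. The result is a pointed pseudo-triangulation T_y. Define T_x in the same way, using increasing x.

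**Theorem 1.** *For every ε ∈ (0,1) there is α_ε > 0 such that the following holds for all sufficiently large n. For every ε-diffuse set of n points there is an orthonormal coordinate system in which*

$$d(T_x,T_y)\ \ge\ \alpha_\varepsilon\, n\log n .$$

The *spread* of P is the ratio of its largest to its smallest pairwise distance.

**Corollary 2.** *Both F(P) and F_pt(P) have diameter Θ(n log n) in the following cases.*

*(a) P has spread at most n^{1−ε}, for a fixed ε > 0. An example is a slightly perturbed √n × √n grid.*

*(b) With probability 1 − O(n^{−1/2}), when P consists of n independent samples from a fixed distribution with bounded density and bounded support.*

One cannot take ε = 0. The regular n-gon has spread less than n, and its flip graph has linear diameter.

**Theorem 3.** *There is an absolute constant α > 0 such that, for all n ≥ 4 and 2 ≤ c ≤ n, some n-point set with at most c convex layers has pointed pseudo-triangulations T, T′ with d(T,T′) ≥ α n log c.*

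**Theorem 4.** *For every P, any two edge-labelled pointed pseudo-triangulations with the same label set are connected by O(n log n) exchanging flips.*

Thus the worst-case diameter for pointed pseudo-triangulations is Θ(n log n), with or without labels.

### Method

For the lower bound we use small sets of points, called gadgets, that are well distributed in a thin rectangle. The edges at a gadget cannot change from nearly horizontal to nearly vertical unless, at some moment, one of them has roughly the slope of the rectangle's diagonal (Section 3). A diffuse set contains Ω(n log n) gadgets of varying aspect ratios, and one edge can serve only O(1) of them (Section 4).

Charging flips to boxes of logarithmically many aspect ratios is an idea used for rectangulations by Ackerman et al. [1]. See [10] for its connection to binary search trees. Our averaging over directions is the energy estimate from Kaufman's proof of Marstrand's projection theorem [8].

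Section 6 proves Theorem 4 and is independent of the lower bound. We do not optimize constants.

## 2. Standard facts

We use the following facts from [16] and [11, Section 2].

- **(F1)** Every pointed plane graph on P extends to a pointed pseudo-triangulation. The pointed pseudo-triangulations are exactly the pointed plane graphs with 2n − 3 edges.
- **(F2)** Every interior edge of a pointed pseudo-triangulation can be exchanged for a unique other edge so as to give a pointed pseudo-triangulation.
- **(F3)** Let p be a pointed vertex of a pseudo-triangulation that is not a hull vertex. Then one can insert an edge at p to obtain a pseudo-triangulation in which p is not pointed.

The edge in (F3) is the first edge of the geodesic from p to the opposite corner of the pseudo-triangle in which p is reflex.

## 3. Gadgets

In this section the coordinates are fixed, and the points of P have distinct x-coordinates and distinct y-coordinates. A set of points is *monotone* if, on that set, y is an increasing or a decreasing function of x.

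**Definition.** A *gadget* is a set Q ⊆ P together with numbers a, b > 0 and 0 < δ ≤ 1/2, such that:

- **(G1)** Q lies in an axis-parallel rectangle of width a and height b.
- **(G2)** For each p ∈ Q, no other point of P lies in either of the rectangles
$$p+[-2a,2a]\times[-\delta b,\delta b],\qquad p+[-\delta a,\delta a]\times[-2b,2b].$$
- **(G3)** Every monotone subset of Q has at most (|Q| − 3)/4 points.

Consider a segment with both ends in P and at least one end in Q. Let σ be its slope. With respect to the gadget, the segment is

- *flat* if |σ| < (δ/2)(b/a);
- *steep* if |σ| > (2/δ)(b/a);
- *oblique* otherwise.

In particular, a segment with no end in Q is never called oblique.

By (G2), a flat segment has horizontal extent greater than 2a, and a steep segment has vertical extent greater than 2b. Together with (G1), this gives:

$$\text{A flat or steep segment has exactly one end in } Q. \tag{1}$$

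**Lemma 5.** *Let p, q ∈ Q be distinct. Suppose a flat segment leaves p towards the vertical line through q, and a steep segment leaves q towards the horizontal line through p. Then the two segments cross.*

*Proof.* After scaling, reflecting and translating, we have a = b = 1, q = (0,0) and p = (u,v). By (G1) and (G2), δ < u, v ≤ 1. The segments contain

$$\{(u-t,\ v+\sigma t):0\le t\le2\}\quad\text{and}\quad\{(\tau t',\ t'):0\le t'\le 2\},$$

where |σ|, |τ| < δ/2. Their lines meet at

$$t=\frac{u-\tau v}{1+\sigma\tau},\qquad t'=\frac{v+\sigma u}{1+\sigma\tau}.$$

Both numerators lie in (0, 5/4), and the denominator exceeds 15/16. Hence 0 < t, t′ < 2. ∎

A pseudo-triangulation is *quiet* at the gadget if it has no oblique edge. In that case, call p ∈ Q *horizontal* if all its edges are flat, *vertical* if all its edges are steep, and *mixed* otherwise.

**Lemma 6.** *Let T be a pseudo-triangulation that is quiet at the gadget.*

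*(a) At least three points of Q are not mixed.*

*(b) Q does not contain both a horizontal point and a vertical point.*

*Proof.* (a) At each mixed point choose one flat edge and one steep edge. The flat edge goes left or right, and the steep edge goes up or down. This divides the mixed points into four classes.

Let p and q belong to the class (left, up). If q were below and to the left of p, the flat edge at p would cross the steep edge at q, by Lemma 5. So this class is monotone. By reflection, so are the other three. By (G3), at most |Q| − 3 points are mixed.

(b) Let p be horizontal. We claim that, after inserting at most one flat edge at p, we have a pseudo-triangulation with flat edges from p going both left and right.

If T does not already have both, we may assume that all edges at p go right. Their direction vectors lie in the open convex cone

$$W=\{(x,y): |y|<(\delta/2)(b/a)\,x\}.$$

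If p were a hull vertex, its two hull edges would force P∖{p} ⊆ p + W. Then the segment from p to another point of Q would be flat, contradicting (1).

So p is a pointed interior vertex, and (F3) gives an edge whose insertion makes p non-pointed. After the insertion, some nontrivial nonnegative combination of the edge vectors at p vanishes. The old vectors all lie in W, so the new one lies in −W. The new edge is therefore flat and goes left. This proves the claim.

Now suppose q ∈ Q is vertical. By (1), the insertion at p does not change the edges at q. Apply the same argument at q, with the axes exchanged. We obtain a single pseudo-triangulation that has flat edges going both ways from p and steep edges going both ways from q. Two of these edges cross by Lemma 5, a contradiction. ∎

By Lemma 6, a pseudo-triangulation that is quiet at the gadget has a well-defined *type*. The type is horizontal or vertical, according to the kind of its unmixed points.

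**Lemma 7.** *Every flip sequence from T_y to T_x contains a pseudo-triangulation that is not quiet at the gadget.*

*Proof.* Suppose that all of them are quiet. A flip removes at most one edge and adds at most one edge. By (1), each of these edges has at most one end in Q. By Lemma 6(a), some unmixed point of Q keeps exactly the same edges. So no flip changes the type.

In T_y, let p be the highest unmixed point of Q. At least two points of Q lie below p. The point p has two downward edges, its tangents to the hull of the lower points, and the cone they span contains all the lower points. If both edges were steep, the segment from p to a lower point of Q would be steep, contradicting (1). Hence T_y has horizontal type.

Symmetrically, T_x has vertical type. This is a contradiction. ∎

**Proposition 8.** *Let 𝒢 be a family of gadgets such that every segment is oblique for at most κ of them. Then*

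$$d(T_x,T_y)\ \ge\ |\mathcal G|/\kappa-2n .$$

*Proof.* At most 2n − 3 + k distinct edges occur in a sequence of k flips starting at T_y. If the sequence ends at T_x, then by Lemma 7 each gadget has an oblique edge among them. So |𝒢| ≤ κ(2n − 3 + k). ∎

## 4. Diffuse sets contain many gadgets

**Proposition 9.** *For every ε ∈ (0,1) there are β, κ > 0 such that the following holds for all sufficiently large n. In a suitable orthonormal coordinate system, every ε-diffuse n-point set has a family of at least β n log n gadgets, and every segment is oblique for at most κ of them.*

Scale P to have diameter 1, and put

$$\eta=\varepsilon/2,\qquad J=\lceil(1-\varepsilon)\log n\rceil+4 .$$

For large n we have J ≤ log n.

Fix a dyadic grid in the plane, whose *level-j squares* are half-open and have side 2^{−j}. This grid stays fixed when we later rotate the coordinate axes. For p ∈ P, let N_j(p) be the number of points of P in the level-j square containing p.

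### 4.1 Regular scales

The next lemma says that, at many locations and scales, P behaves like a set of dimension greater than one.

**Lemma 10.** *There are K, γ > 0, depending only on ε, with the following property. For every N₀ ≥ 1, if n is sufficiently large in terms of ε and N₀, there is a set ℛ of at least γ n log n pairs (p,j), with p ∈ P and 0 ≤ j < J, such that each (p,j) ∈ ℛ satisfies:*

- **(R1)** *N_j(p) ≥ N₀.*
- **(R2)** *For every integer t ≥ 0, at most K N_j(p) 2^{−(1+η)t} points of P∖{p} lie within distance 8·2^{−j−t} of p.*
- **(R3)** *N_j(p) ≥ 2^{i−j} N_i(p)/K whenever j ≤ i ≤ J.*

*Proof.* Let M_j(p) be the number of points of P in the 17 × 17 block of level-j squares centred at the square containing p. This block contains the closed disc of radius 8·2^{−j} about p. It lies inside the open disc of radius 16·2^{−j}. Put

$$R_j(p)=M_j(p)/N_{j+1}(p)\ \ge 1 .$$

In the sum of R_j(p) over all p, each nonempty level-(j+1) square contributes the number of points in the block around its parent. Each point lies in 289 blocks, and each square has four children. Hence

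$$\sum_{p\in P}R_j(p)\le 1156\,n. \tag{2}$$

Call p *lonely* if its distance to every other point is at least n^{ε−1}. At least n/2 points are lonely. For a lonely point p we have M₀(p) = n, and M_i(p) = 1 for all i ≥ J.

Fix a lonely point p and set φ_j = log M_j(p) + (1+η)j. Then φ₀ = log n, and

$$\varphi_J\le(1+\eta)\big((1-\varepsilon)\log n+5\big)\le(1-\eta)\log n+10 .$$

Let ψ_j = max{φ_i : j ≤ i ≤ J}. Call j < J a *record* for p if φ_j = ψ_j. If j is not a record, then ψ_j = ψ_{j+1}. If j is a record, then

$$\psi_j-\psi_{j+1}\le\varphi_j-\varphi_{j+1}\le\log R_j(p).$$

Telescoping gives

$$\sum_{j\text{ record for }p}\log R_j(p)\ \ge\ \psi_0-\psi_J\ \ge\ \eta\log n-10. \tag{3}$$

Choose K ≥ 4 with 1156 (log K)/K ≤ η/4. Let ℛ₀ consist of the pairs (p,j) such that p is lonely, j is a record for p, and R_j(p) ≤ K.

For R > K we have log R ≤ R (log K)/K. Summing (3) over the lonely points and using (2), we get

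$$\frac n2(\eta\log n-10)\ \le\ |\mathcal R_0|\log K+\frac\eta4\,nJ .$$

Therefore

$$|\mathcal R_0|\ \ge\ \frac{n\,(\tfrac{\eta}{4}\log n-5)}{\log K}.$$

Let (p,j) ∈ ℛ₀. Then M_j(p) ≤ K N_{j+1}(p) ≤ K N_j(p). Since j is a record,

$$M_i(p)\le K N_j(p)\,2^{-(1+\eta)(i-j)}\qquad(j\le i\le J).$$

This gives (R3). It also gives (R2) when j + t ≤ J. For larger t, the disc in (R2) contains no point other than p.

Taking i = J in (R3) gives N_j(p) ≥ 2^{J−j}/K. So (R1) fails on at most log(KN₀) levels. Discarding these levels loses at most n log(KN₀) pairs. For large n, at least γ n log n pairs remain, where γ = η/(8 log K). ∎

### 4.2 Proof of Proposition 9

**Constants.** Take K and γ from Lemma 10, and put A = K/(1 − 2^{−η}). Choose the following, in order:

1. a power of two m ≥ 2 with 96 A m^{−η}/γ ≤ 1/4;
2. C = 96m/γ;
3. a power of two δ ≤ 1/2 with AC(2δ + 2δ^η) ≤ 1/4;
4. N₀ = C/δ.

All of these depend only on ε. Let ℛ be the set given by Lemma 10.

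To a level-j square of side ℓ = 2^{−j} that contains N ≥ N₀ points, assign the dimensions

$$a=2\ell,\qquad b=C\ell/N .$$

Note that b ≤ δa/2. A pair (p,j) ∈ ℛ inherits ℓ, N, a and b from the level-j square containing p.

**A random rotation.** Rotate the coordinate axes by a uniformly random angle. For (p,j) ∈ ℛ, define in the new coordinates

$$B(u,v)=p+[-ua,ua]\times[-vb,vb].$$

Call (p,j) *clear* if none of B(2,δ), B(δ,2) and B(1/m,1/m) contains a point of P∖{p}.

In each of the three cases we have vb ≤ ua, and u = 2^{1−t₀} for an integer t₀ ≥ 0. So B(u,v) lies within distance 2ua = 8ℓ2^{−t₀} of p.

Let q be a point at distance r from p. The probability that |y(q) − y(p)| ≤ vb equals Pr[|sin θ| ≤ vb/r] for a uniform angle θ. This is at most vb/r.

Group the points q into the annuli 4ℓ2^{−t} < r ≤ 8ℓ2^{−t}, for t ≥ t₀. By (R2),

$$\Pr\big[B(u,v)\text{ meets }P\setminus\{p\}\big]\ \le\ vb\sum_{t\ge t_0}\frac{KN\,2^{-(1+\eta)t}}{4\ell\,2^{-t}}\ \le\ AC\,v\,u^{\eta}.$$

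Hence (p,j) fails to be clear with probability at most

$$AC\,(2\delta+2\delta^\eta+m^{-1-\eta})\le\tfrac12 .$$

Fix a rotation for which at least (γ/2) n log n pairs are clear. We may also require the points to have distinct x-coordinates and distinct y-coordinates, since this excludes only finitely many angles.

**Forming the gadgets.** In the new coordinates, a square of side ℓ has width and height less than 2ℓ. If it contains N ≥ N₀ points, cover it by ⌈2N/C⌉ ≤ 3N/C axis-parallel a × b rectangles. Over all such squares on the levels 0 ≤ j < J, this uses at most 3n(log n)/C rectangles.

Assign each clear pair (p,j) to one rectangle that contains p and belongs to the cover of its level-j square. In each rectangle, divide the assigned points into groups of exactly 8m, discarding fewer than 8m points. The total number of discarded pairs is at most

$$24\,m\,n(\log n)/C=(\gamma/4)\,n\log n .$$

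So there are at least β n log n groups, where β = γ/(32m).

Each group Q, with its numbers a, b and δ, is a gadget. Property (G1) holds by construction, and (G2) holds because the pairs are clear.

For (G3), divide the rectangle into m × m equal cells. No two points of Q share a cell, because the rectangle B(1/m,1/m) around either point contains no other point. A monotone set meets at most 2m − 1 cells. So a monotone subset of Q has at most 2m − 1 ≤ (8m − 3)/4 points.

**Bounded overlap.** Each pair (p,j) belongs to at most one gadget. If a segment with endpoint p is oblique for that gadget, its slope σ satisfies

$$\frac\delta2\cdot\frac{C}{2N_j(p)}\ \le\ |\sigma|\ \le\ \frac2\delta\cdot\frac{C}{2N_j(p)} .$$

If this holds for two levels j < i, then N_j(p)/N_i(p) ≤ 4/δ². By (R3), it follows that 2^{i−j} ≤ 4K/δ². A segment has two endpoints, so it is oblique for at most

$$\kappa=2+2\log(4K/\delta^2)$$

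gadgets. ∎

## 5. The lower bounds

**Proof of Theorem 1.** Propositions 8 and 9 give d(T_x,T_y) ≥ (β/κ) n log n − 2n. Take α_ε = β/(2κ). ∎

**Proof of Corollary 2.** The upper bounds are those of [2, 4]. Since T_x and T_y are pointed and F_pt(P) is a subgraph of F(P), Theorem 1 gives the lower bound for both graphs. It remains to check that the sets are diffuse.

In case (a) the set is ε-diffuse by definition.

In case (b), let D be the diameter of the support. The expected number of pairs of points at distance less than Dn^{−3/4} is O(n²·n^{−3/2}) = O(√n). By Markov's inequality, P is ¼-diffuse with probability 1 − O(n^{−1/2}). It is almost surely in general position. ∎

**Proof of Theorem 3.** Let c₀ be a sufficiently large constant. If c < c₀, take n points in convex position. The fan triangulations from two adjacent vertices share no diagonal, so their distance is at least n − 3.

Let c ≥ c₀. Take a ¼-diffuse set P₀ of c points, for example a perturbed subset of the ⌈√c⌉ × ⌈√c⌉ grid. Give it the coordinates and gadgets of Proposition 9.

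Form P from ⌊n/c⌋ translates of P₀, and one translate of a subset of P₀ that supplies any remaining points. Place these clusters near distinct vertices of a very large convex polygon, using generic translations.

For each cluster, some linear function is larger at every point of that cluster than at every point of the other clusters. So removing a convex layer removes a point from each remaining cluster. Hence P has at most c layers.

The clusters are far apart, so the translated gadgets remain gadgets in P. There are at least (β/2) n log c of them. The bound κ was proved separately for each endpoint, so it still holds. Proposition 8 gives

$$d(T_x,T_y)\ \ge\ \frac{\beta}{2\kappa}\,n\log c-2n\ \ge\ \frac{\beta}{4\kappa}\,n\log c. \qquad ∎$$

Enclosing the last construction in a huge triangle preserves the gadgets and adds one layer. So the term n log c in the bound O(n log c + h log h) of [6] is necessary even when h = 3.

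## 6. Edge-labelled pointed pseudo-triangulations

In this section all pseudo-triangulations are pointed and all flips are exchanges.

For interior edges e, f of T, let w_T(e,f) be the least length of a flip sequence from T back to T that transposes the labels of e and f and restores all other labels. Put w_T(e,e) = 0.

**Proposition 11.** *Every P has a pointed pseudo-triangulation T\* in which w(e,f) = O(log n) for all interior edges e and f.*

This implies Theorem 4. By Bereg's theorem [4], both labelled pseudo-triangulations can be flipped to T\* in O(n log n) flips. The two resulting labellings of T\* differ by a product of fewer than 2n transpositions, each costing O(log n) flips.

We use two elementary rules.

- **Conjugation.** If k flips take T to T′ and carry the labels of e, f to e′, f′, then w_T(e,f) ≤ 2k + w_{T′}(e′,f′).
- **Chaining.** For interior edges e₀, …, e_r of T,
$$w_T(e_0,e_r)\le2\sum_{i=1}^r w_T(e_{i-1},e_i).$$

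To prove the chaining rule, first shorten the chain so that its edges are distinct. Writing τ_i for the transposition (e_{i−1} e_i), we then have (e₀ e_r) = τ₁⋯τ_{r−1} τ_r τ_{r−1}⋯τ₁.

### 6.1 Swapping at an interior vertex

The edges at a pointed vertex span an angle less than π, so they are linearly ordered. The first and last are called *extreme*. We use two lemmas of Bose and Verdonschot [6, Lemmas 2 and 15] about an interior vertex v.

- **(B1)** If v has degree two, three flips transpose the labels of its two edges.
- **(B2)** If v has degree three, flipping one of its two extreme edges reduces its degree.

**Lemma 12.** *If e and f are edges at an interior vertex v of degree k, then w_T(e,f) ≤ 2k + 24.*

*Proof.* We first prove the following.

(∗) *Suppose that flipping an edge g at v gives T′, with the new edge g′ also at v. Then g is extreme in T, and g′ is extreme in T′ at the opposite end of the order.*

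The graph T + g′ is plane and has 2n − 2 edges. By (F1) it has a non-pointed vertex. Every vertex other than v has the same edges as in T or as in T′. So v is the non-pointed vertex.

Let Γ be the angular interval spanned by the edges at v other than g and g′. Suppose that g or g′ lies in Γ, or that both extend Γ on the same side. Then the edges of T + g′ at v span the same interval as in T or in T′, so v is pointed. This contradiction proves (∗).

Now we reduce the degree of v without flipping e or f. Suppose the degree is at least four. If there is a non-extreme edge other than e and f, flip it. By (∗), this reduces the degree. Otherwise the degree is exactly four, and e and f are the two middle edges. Flip one extreme edge. If the degree does not drop, then by (∗) the other extreme edge has become non-extreme, and flipping it reduces the degree.

After at most k flips, v has degree two or three. By conjugation, it suffices to prove the bound 24 in these two cases. Degree two is (B1).

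Suppose the degree is three, and let g be the third edge. If flipping g reduces the degree, then w_T(e,f) ≤ 5. Otherwise, by (∗), we may name the edges so that their order is g, e, f in T, and e, f, g′ in the result T′ of the flip.

By (B2), flipping f in T reduces the degree, so w_T(e,g) ≤ 5. Flipping g′ in T′ returns g, so by (B2) flipping e in T′ reduces the degree. Thus w_{T′}(g′,f) ≤ 5, and hence w_T(g,f) ≤ 7. Chaining gives w_T(e,f) ≤ 24. ∎

### 6.2 The interior points

The next construction removes a hull vertex and splits the remaining points. Operations of this kind were used by Kettner et al. [9] to bound vertex degrees.

**Lemma 13.** *Every set I of at least two points in general position has a pointed plane graph G with 2|I| − 3 edges, and a rooted spanning tree of G, with the following property. Every tree path starting at the root has O(log |I|) vertices, and the sum of their degrees in G is O(log |I|).*

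*Proof.* For a nonempty set S and a vertex r of conv S, we build a graph G(S,r) and a spanning tree rooted at r.

If |S| = 1, there are no edges. If |S| = 2, join r to the other point, which becomes its child.

Otherwise, sort S∖{r} by angle around r. Split the list into an initial part S₁ and a final part S₂, as evenly as possible. Let r₁ be the first point of the list and r₂ the last. Then rr₁ and rr₂ are edges of conv S, and conv S₁ and conv S₂ are disjoint. The graph

$$G(S_1,r_1)\cup G(S_2,r_2)\cup\{rr_1,rr_2\}$$

is therefore plane. It is pointed, because r, r₁ and r₂ are vertices of conv S. Extend it by (F1) to a pointed pseudo-triangulation G(S,r) of S. Make r₁ and r₂ the children of r.

Apply this to I with any hull vertex as the root. Since |S_i| ≤ |S|/2, the depth is at most log |I|. Each call creates at most

$$(2|S|-3)-(2|S_1|-3)-(2|S_2|-3)=5$$

edges beyond those of its recursive calls.

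A point belongs only to the set of which it is the root and to the sets of its ancestors. So every edge incident to a tree path from the root was created by a call on that path. There are at most 5(1 + log |I|) such edges, and each contributes at most two to the degree sum. ∎

### 6.3 The hull vertices

The *balanced triangulation* of a convex polygon z₁⋯z_k is built recursively, starting from the side z₁z_k. On each segment z_i z_j with j − i ≥ 2, place the triangle with apex z_{⌊(i+j)/2⌋}.

In a triangulated convex polygon, two diagonals that share a triangle are the two diagonals of a triangulated convex pentagon. Five flips inside that pentagon transpose their labels [5]. Any two diagonals of a balanced triangulation are joined by a chain of O(log k) such pairs.

A *pocket* of T is a convex polygon t z₁⋯z_k, with k ≥ 3, such that:

- t is an interior vertex, and z₁, …, z_k are consecutive hull vertices;
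- all its sides are edges of T;
- it contains no other point of P.

Any triangulation of a pocket keeps T pointed, because the diagonals at t lie between tz₁ and tz_k. The pocket is *balanced* if it consists of the triangle t z₁z_k and the balanced triangulation of z₁⋯z_k.

**Lemma 14.** *Every diagonal e of a balanced pocket satisfies w_T(e, tz₁) = O(log n + deg t).*

*Proof.* Chaining pentagon swaps gives w_T(e, z₁z_k) = O(log n). Flipping z₁z_k produces an edge at t. So Lemma 12 and conjugation give w_T(z₁z_k, tz₁) = O(deg t). Chain these two bounds. ∎

### 6.4 Proof of Proposition 11

Let I be the set of interior points of P.

**Case I = ∅.** Take the balanced triangulation of conv P and chain pentagon swaps.

**Case I = {t}.** Choose a triangle of hull vertices that contains t. Insert its sides, and give balanced triangulations to the at most three polygons that they cut off. Join t to two corners of the triangle. This is T\*.

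By (F1), any choice of two corners gives a pointed pseudo-triangulation. So at most one flip of an edge at t makes t adjacent to both ends of any prescribed side of the triangle. Then t and the polygon beyond that side form a balanced pocket.

By Lemma 14 and conjugation, every interior edge can be swapped with an edge at t in O(log n) flips. The two edges at t can be swapped by (B1). Chaining finishes this case.

**Case |I| ≥ 2.** Start with the graph G of Lemma 13 on I, and add the hull edges of P. From each hull vertex z of P draw the tangent segment to conv I that has conv I on its left. Call its endpoint t(z).

This graph is plane. Each tangent segment meets conv I only at its endpoint. If two of them met outside conv I, uniqueness of the tangent from the meeting point would make them collinear, contrary to general position.

The graph is also pointed. Let t be a vertex of conv I, with counterclockwise predecessor t⁻ and successor t⁺. These coincide if |I| = 2. We have t(z) = t exactly when z lies in the open convex cone W_t of points strictly to the left of both directed lines tt⁺ and tt⁻. So all neighbours of t other than t⁺ lie strictly to the left of tt⁺, and t is pointed. The other points of I received no new edges, and hull vertices are always pointed.

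The graph has 2|I| − 3 + 2(n − |I|) = 2n − 3 edges. By (F1) it is a pointed pseudo-triangulation.

Since t is interior to conv P, the hull vertices z₁, …, z_k in W_t are consecutive. The cone W_t contains no point of I. Hence, if k ≥ 3, the polygon t z₁⋯z_k is a pocket, currently triangulated by the fan from t. These pockets have disjoint interiors. Make each of them balanced, and call the result T\*.

In T\*, each point of I has at most two edges outside G. So the degrees along any tree path from the root still sum to O(log n). In particular, each point of I has degree O(log n).

Fix an edge e₀ at the root. Let e be an edge at a point v ∈ I. Consider the chain consisting of e, the tree edges from v to the root, and e₀. Consecutive edges of this chain share an interior vertex of P. By Lemma 12 and chaining,

$$w(e,e_0)\ \le\ 2\sum_{u\text{ on the path}}(2\deg u+24)\ =\ O(\log n).$$

Every other interior edge e is a diagonal of a balanced pocket. By Lemma 14 it can be swapped with an edge at a point of I in O(log n) flips, so again w(e,e₀) = O(log n).

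Chaining through e₀ proves Proposition 11, and with it Theorem 4. ∎
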